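\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}

\title{Triangulated categories of prescribed $p$-order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 18G80; secondary: 16E45, 16E40, 55U35}
\keywords{Triangulated categories; $p$-order; octahedral axiom; differential
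graded bimodules; obstruction theory}

\begin{document}

\begin{abstract}
  The $p$-order of a triangulated category, introduced by Schwede, measures how
  strongly a prime $p$ annihilates the cones $X/p$ of multiplication by $p$. It
  is infinite for algebraic triangulated categories and at least $p-1$ for
  topological ones. Schwede asked whether an odd prime $p$ can act non-trivially
  on $X/p$, and which values the $p$-order can take. We answer both questions:
  for every prime $p$, every positive integer is the $p$-order of a triangulated
  category with finite groups of morphisms. The proof has two steps. We first
  show that certain square-zero central elements of an $\Fp$-linear triangulated
  category can be turned into multiplication by $p$, without losing the
  octahedral axiom or changing their order. We then construct such elements from
  truncated structures on a differential graded bimodule over a fixed algebra,
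  in such a way that the order is the stage at which the structure stops.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be a prime number. This article determines the possible values of the
$p$-order of a triangulated category. In particular, we show that Verdier's
axioms do not force an odd prime $p$ to annihilate the cone of multiplication
by $p$.

\subsection{The $p$-order of a triangulated category}

For an object $K$ of a triangulated category $\T$, let $K/p$ be a cone of
$p\cdot\id_K$. Schwede defines the \emph{$p$-order} of an object inductively.
Every object has $p$-order at least $0$. An object $Y$ has $p$-order at least
$j+1$ if every morphism $K\to Y$ extends to a morphism $K/p\to Y$ whose cone has
$p$-order at least $j$. The $p$-order of $\T$ is that of its zero object. It
belongs to $\{1,2,\dots,\infty\}$, and it equals $1$ precisely when
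$p\cdot\id_{K/p}\neq0$ for some $K$. The interest of this invariant comes from
the following theorem.

\begin{theorem}[{\cite{Sch13a,Sch13b}}]\label{thm:Schwede}
  Algebraic triangulated categories have infinite $p$-order. Topological
  triangulated categories, that is homotopy categories of stable cofibration
  categories, have $p$-order at least $p-1$. The homotopy category of finite
  $p$-local spectra has $p$-order $p-1$.
\end{theorem}

Both lower bounds are proved by working in a model. In connection with these
results (see also the survey~\cite{Sch10}), Schwede asked what remains of them
for abstract triangulated categories:
\begin{itemize}
\item Can $p\cdot\id_{K/p}$ be non-zero when $p$ is odd?
\item Which values other than $p-1$ and $\infty$ does the $p$-order take?
\end{itemize}
Our first result answers the first question in a strong form.

\begin{theorem}[{Theorem~\ref{thm:exotic}}]\label{intro:exotic}
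  For every prime $p$ there is a non-zero triangulated category in which
  \[
    p\cdot\id_{K/p}\neq0\qquad\text{for every object }K\neq0.
  \]
  If $p$ is odd, every exact functor from a topological triangulated category to
  this category is zero.
\end{theorem}

Our main result answers the second question.

\begin{theorem}[{Theorem~\ref{thm:all-orders}}]\label{intro:all-orders}
  For every prime $p$ and every integer $k\geq1$ there is a triangulated
  category of $p$-order exactly $k$. Its groups of morphisms are finite and
  annihilated by $p^2$.
\end{theorem}

The closest earlier construction is due to Muro, Schwede and
Strickland~\cite{MSS07}, who triangulated the category of finitely generated
free $\ZZ/4$-modules. This gives the case $p=2$ of Theorem~\ref{intro:exotic},
but free $\ZZ/p^2$-modules admit no triangulation for odd $p$. Further
triangulated categories without models were found by Rizzardo and Van den
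Bergh~\cite{RVdB20}, and by D\'iaz Cabrera and Muro~\cite{DCM26}, with the
octahedral axiom for the latter example established by He and Le~\cite{HL26}.
These are linear over a field, so each prime acts by zero or invertibly and the
$p$-order is infinite. In Zhang's non-topological examples~\cite{Zha26}, every
object lies in an algebraic thick subcategory, so $p$ annihilates $K/p$. We know
of no earlier triangulated category of $p$-order less than $p-1$.

\subsection{Twisting by central elements}

The definition of order makes sense with any element $z$ of the centre of $\T$
in place of $p$. Algebraic categories can have finite $z$-order. Our strategy is
to start from such a category and to modify its addition and composition so that
$p$ acts as $z$.

This is possible for central elements of a special form. Let $\T$ be
$\Fp$-linear. A \emph{twisting datum} on $\T$ consists of an additive functor
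$F$ to graded vector spaces and natural maps
\[
  \iota\colon\operatorname{Hom}(FX,FY)\longrightarrow\T(X,Y)
\]
such that $F\iota=0$, both compatible with the suspension
(Definition~\ref{def:datum}). Its central element is $z_X=\iota(\id_{FX})$.

\begin{theorem}[{Theorem~\ref{thm:triangulated} and
    Proposition~\ref{prop:comparison}}]\label{intro:twist}
  A twisting datum on $\T$ with central element $z$ determines a
  $\ZZ/p^2$-linear triangulated category $\T_1$ with the same isomorphism
  classes of objects as $\T$. The $p$-order of an object in $\T_1$ equals its
  $z$-order in $\T$.
\end{theorem}

As an additive category, $\T_1$ is a linear extension in the sense of Baues and
Wirsching~\cite{BW85}, built from the reduction functor from free
$\ZZ/p^2$-modules to $\Fp$-vector spaces. That functor has no section. It turns
out that the diagrams occurring in the axioms of a triangulated category can
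nevertheless be lifted along it.

\subsection{Obstruction theory for bimodules}

It remains to find twisting data of every order. Our construction has a parallel in Jasso and
Muro's obstruction theory for bimodules~\cite{JM25}. They attach a
Hochschild-type complex to an algebra $A$ and an $A$-bimodule $M$. The cochains
with values in $M$ form an ideal, which controls the extension of truncated
structures on $M$ while the structure on $A$ stays fixed. The cup product
vanishes on this ideal, but composition of cochains (their circle product) does
not, and sums of circle products appear in the
obstructions~\cite[Sections~3.3 and~4.2]{JM25}.

Both properties have analogues for the square-zero extension $E=A\ltimes M$. An
endomorphism $\delta_1$ of $M$ of homological degree $1$ induces a central
element $z$ on DG $E$-modules. In our examples $z$ comes from a twisting datum;
the identity $F\iota=0$ is the counterpart of the vanishing of the cup product.
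Its order depends on how far one can solve the equations
\begin{equation}\label{eq:MC}
  [d,\delta_n]+\sum_{a+b=n}\delta_a\circ\delta_b=0,\qquad n=1,2,\dots
\end{equation}
A solution for $n\leq k$ forces the order to be at least $k$
(Proposition~\ref{prop:lower}). We choose $A$ and $M$ so that the next
obstruction is detected after exactly $k$ steps in the definition of the order
(Proposition~\ref{prop:upper}). Since this obstruction can be computed by hand,
we do not need the spectral sequences of~\cite{JM25}.

\subsection*{Structure of the article}

Section~\ref{sec:order} contains the definition of the order of a central
element. Theorem~\ref{intro:twist} is proved in Section~\ref{sec:twisting}. In
Section~\ref{sec:truncated} we construct a twisting datum of each finite order,
and in Section~\ref{sec:main} we deduce Theorems~\ref{intro:exotic}
and~\ref{intro:all-orders}.

\subsection*{Conventions}

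Differential graded (=DG) objects are graded homologically, and modules are
right modules. Suspensions are denoted by $\Sigma$ and assumed to be
automorphisms. A \emph{candidate triangle} in an additive category with
suspension is a sequence $X\to Y\to Z\to\Sigma X$ whose three consecutive
composites, including $Z\to\Sigma X\to\Sigma Y$, vanish. Homotopies and mapping
cones of morphisms of candidate triangles are defined as for
complexes~\cite[Section~1.3]{Nee01}. We use the following form of the last two
axioms of a triangulated category.
\begin{itemize}
\item[(MC)] Every commutative square between the first morphisms of two exact
  triangles extends to a morphism of triangles whose mapping cone is exact.
\end{itemize}
In the presence of (TR1) and (TR2), this is equivalent to (TR3) together with
the octahedral axiom, see~\cite[Theorem~1.8]{Nee91}
and~\cite[Section~1.4]{Nee01}.

\section{The order of a central element}\label{sec:order}

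In this section we state Schwede's definition in the generality that we need. A
\emph{central element} of a triangulated category $\T$ is a natural endomorphism
$z$ of the identity functor with $z_{\Sigma X}=\Sigma z_X$ for all $X$.

\begin{definition}
  For each object $K$, choose an exact triangle
  \[
    K\xrightarrow{z_K}K\xrightarrow{i}K/z\longrightarrow\Sigma K.
  \]
  An \emph{extension} of $f\colon K\to Y$ is a morphism $g\colon K/z\to Y$ with
  $gi=f$. We write $C(f)$ for the class of all cones of all extensions of $f$.
  Every object $Y$ has $\ord_z(Y)\geq0$, and $\ord_z(Y)\geq j+1$ means that
  $C(f)$ contains an object of order at least $j$ for every morphism $f$ with
  target $Y$. The \emph{$z$-order of $\T$} is $\ord_z(0)$.
\end{definition}

\begin{remark}\label{rmk:order}
  We record three consequences of the definition.
  \begin{enumerate}
  \item\label{it:invariance} The class $C(f)$ does not depend on the chosen
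    triangle, and it does not change when $f$ is composed with isomorphisms on
    either side. This follows from (TR3) and the naturality of $z$.
  \item\label{it:one} We have $\ord_z(Y)\geq1$ if and only if $z_Y=0$. Indeed,
    $f$ has an extension if and only if $fz_K=z_Yf$ vanishes.
  \item\label{it:min} The $z$-order of $\T$ is $1+\min_K\ord_z(K/z)$, since the
    cone of $K/z\to0$ is $(\Sigma K)/z$.
  \end{enumerate}
\end{remark}

\section{Twisting triangulated categories}\label{sec:twisting}

In this section we prove Theorem~\ref{intro:twist}. Fix a set $I$ with a
permutation. Let $\V$ be the category of $I$-graded $\Fp$-vector spaces of
finite total dimension, and $\LL$ the category of $I$-graded free
$\ZZ/p^2$-modules of finite total rank. Morphisms preserve the grading, and
$\Sigma$ is reindexing along the permutation.

\subsection{Linear algebra over $\ZZ/p^2$}

We denote reduction modulo $p$ by a bar. For $v\colon\bar L\to\bar L'$, let
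$pv\colon L\to L'$ be $p$ times any lift of $v$. The assignment $v\mapsto pv$
identifies $\V(\bar L,\bar L')$ with the kernel of the reduction map
$\LL(L,L')\to\V(\bar L,\bar L')$.

\begin{definition}
  A morphism in $\LL$ is \emph{regular} if, in suitable bases, it is the direct
  sum of an identity and a zero map. A candidate triangle in $\LL$ is
  \emph{regular} if its three morphisms are.
\end{definition}

The kernel, image and cokernel of a regular morphism are free, and their
formation commutes with reduction. In a regular candidate triangle $\Delta$, we
can split each term as the sum of the incoming image, a complement of this image
in the outgoing kernel, and a complement of that kernel. We obtain
\begin{equation}\label{eq:splitting}
  \Delta\cong H\oplus\Delta_c,
\end{equation}
where the morphisms of $H$ vanish and $\Delta_c$ is a sum of rotations of
contractible triangles $L\xrightarrow{\id}L\to0\to\Sigma L$. Every candidate
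triangle in $\V$ decomposes in the same way.

\begin{lemma}\label{lem:linear}
  Regular morphisms and triangles have the following properties.
  \begin{enumerate}
  \item\label{it:tangent} Let $a\colon L_1\to L_2$ and $a'\colon L_1'\to L_2'$
    be regular. If $b_2a-a'b_1=pv$ for some $b_n\colon L_n\to L_n'$, then
    $v=v_2\bar a-\bar a'v_1$ for some $v_n\colon\bar L_n\to\bar L_n'$.
  \item\label{it:composite} Let $a\colon L_1\to L_2$ be regular. Every
    $\beta\colon\bar L_2\to\bar L_3$ has a lift $b$ such that $b$ and $ba$ are
    regular.
  \item\label{it:triangles} Every candidate triangle
    $\bar L_1\to\bar L_2\to\bar L_3\to\Sigma\bar L_1$ lifts to a regular one,
    whose first morphism may be any prescribed regular lift.
  \item\label{it:morphisms} Let $\Delta,\Delta'$ be regular candidate triangles
    and $(\beta_1,\beta_2,\beta_3)\colon\bar\Delta\to\bar\Delta'$ a morphism.
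    There are lifts $b_1,b_2$ of $\beta_1,\beta_2$ with the following property.
    Whenever $(\beta_1,\beta_2,\gamma)\colon\bar\Delta\to\bar\Delta'$ is a
    morphism, $\gamma$ has a lift $c$ such that $(b_1,b_2,c)$ is a morphism
    $\Delta\to\Delta'$ with regular mapping cone.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{it:tangent} The map $\ker a\to\coker a'$ induced by $pv$ is zero. Both
  modules are free, so $v$ induces the zero map $\ker\bar a\to\coker\bar a'$.
  Over a field, this is equivalent to the conclusion.

  \eqref{it:composite} Choose a basis of $\bar L_2$ that contains bases of both
  $\operatorname{im}\bar a$ and $\ker\beta$. The non-zero images of its elements
  under $\beta$ are linearly independent; extend them to a basis of $\bar L_3$.
  Lift both bases, taking the lifts of the vectors in $\operatorname{im}\bar a$
  inside $\operatorname{im}a$. Define $b$ by the same matrix of zeros and ones
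  as $\beta$. Then $b$ and its restriction to $\operatorname{im}a$ are regular.

  \eqref{it:triangles} A regular lift exists by~\eqref{eq:splitting}. Let $a$ be
  its first morphism and $a'$ another regular lift of $\bar a$. Applying
  \eqref{it:tangent} with $b_1,b_2$ the identities gives
  $(\id-pv_2)a=a'(\id-pv_1)$. Transport the triangle along these two
  automorphisms.

  \eqref{it:morphisms} Decompose $\Delta$ and $\Delta'$ as
  in~\eqref{eq:splitting}. A morphism from or to one of the contractible
  summands is determined by a single, arbitrary, linear map. A morphism
  $H\to H'$ is an arbitrary triple of linear maps. Hence
  $(\beta_1,\beta_2,\beta_3)$ lifts to a morphism $(b_1,b_2,b_3)$ whose
  component $H\to H'$ consists of regular maps.

  Let $a_2$ be the second morphism of $\Delta$ and $a_3'$ the third morphism of
  $\Delta'$. Given $\gamma$, the difference $\gamma-\beta_3$ is induced by a map
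  $\coker\bar a_2\to\ker\bar a_3'$. Lift it to a map $\coker a_2\to\ker a_3'$
  and add the result to $b_3$. This gives a lift $c$ of $\gamma$ such that
  $(b_1,b_2,c)$ is a morphism. The component of $c$ between the third terms of
  $H$ and $H'$ can still be changed by any multiple of $p$, so we may take it to
  be regular.

  The morphism $(b_1,b_2,c)$ is homotopic to its component $H\to H'$ extended by
  zero, and homotopic morphisms have isomorphic mapping cones. The mapping cone
  is therefore a sum of contractible triangles and the mapping cone of
  $H\to H'$, which is regular.
\end{proof}

\subsection{The twisted category}

Let $\T$ be an $\Fp$-linear triangulated category.

\begin{definition}\label{def:datum}
  A \emph{twisting datum} on $\T$ consists of an additive functor
  $F\colon\T\to\V$, a natural isomorphism $F\Sigma\cong\Sigma F$ (suppressed
  from the notation), and linear maps $\iota\colon\V(FX,FY)\to\T(X,Y)$ such that
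  \[
    g\,\iota(v)\,f=\iota(Fg\circ v\circ Ff),\qquad F\iota(v)=0,\qquad
    \Sigma\iota(v)=\iota(\Sigma v).
  \]
  The morphisms $z_X\coloneqq\iota(\id_{FX})$ form its \emph{central element}.
\end{definition}

The functor $F$ is not required to be homological. Fix a twisting datum and
define an additive category $\hT$ as follows. An object is an object $X$ of $\T$
together with $L\in\LL$ and an identification $\bar L\cong FX$. A morphism is a
pair $(f,a)$, with $f$ in $\T$ and $a$ in $\LL$, such that $\bar a=Ff$. The
suspension acts on both components. For $\lambda\in\{0,1\}$ and
$v\colon FX\to FY$, set
\[
  j_\lambda(v)\coloneqq(-\lambda\,\iota(v),\,pv).
\]
This is a morphism of $\hT$ because $F\iota=0$, and
\[
  (g,b)\,j_\lambda(v)\,(f,a)=j_\lambda(Fg\circ v\circ Ff).
\]
Thus the morphisms $j_\lambda(v)$ form a $\Sigma$-invariant ideal $J_\lambda$,
and $J_\lambda^2=0$.

\begin{definition}
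  We set $\T_\lambda\coloneqq\hT/J_\lambda$, and call $\T_1$ the \emph{twisted
    category}. A morphism of $\hT$ is \emph{regular} if its second component is.
  A candidate triangle in $\hT$ is \emph{standard} if its first component is
  exact and its second component is regular. A candidate triangle in
  $\T_\lambda$ is \emph{exact} if it is isomorphic to the image of a standard
  one.
\end{definition}

\begin{remark}\label{rmk:twisted}
  Since $J_\lambda^2=0$, every representative of an isomorphism in $\T_\lambda$
  is an isomorphism in $\hT$. The first projection induces an equivalence
  $\T_0\simeq\T$, which matches the exact triangles by
  Lemma~\ref{lem:linear}\eqref{it:triangles}. The regular morphisms
  $\hat z_X\coloneqq(z_X,0)$ form a natural endomorphism of the identity of
  $\hT$. It induces $z$ on $\T_0$. It induces multiplication by $p$ on $\T_1$,
  because
  \[
    p\cdot\id=(0,p\cdot\id)=\hat z+j_1(\id).
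  \]
  Finally, $p^2$ annihilates all morphisms of $\T_1$, and the groups of
  morphisms of $\T_1$ are finite if those of $\T$ are.
\end{remark}

\begin{lemma}\label{lem:representatives}
  Let $\lambda\in\{0,1\}$.
  \begin{enumerate}
  \item\label{it:rep} If $(f,a)$ represents a morphism of $\T_\lambda$, then
    every lift of $Ff$ is the second component of some representative. In
    particular, there is a regular representative.
  \item\label{it:std} Every regular morphism of $\hT$ is the first morphism of a
    standard triangle.
  \item\label{it:square} Let $x,x'$ be regular morphisms of $\hT$. If
    $\varphi_2x=x'\varphi_1$ in $\T_\lambda$, then $\varphi_1$ and $\varphi_2$
    have representatives for which this equation holds in $\hT$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For \eqref{it:rep}, add a suitable $j_\lambda(v)$. For \eqref{it:std},
  complete the first component to an exact triangle in $\T$ and apply
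  Lemma~\ref{lem:linear}\eqref{it:triangles} to its image under $F$.

  For \eqref{it:square}, write $x=(f,a)$ and $x'=(f',a')$ and choose any
  representatives, so that $\varphi_2x-x'\varphi_1=j_\lambda(v)$ for some $v$.
  Lemma~\ref{lem:linear}\eqref{it:tangent}, applied to the second components,
  gives $v=v_2Ff-Ff'v_1$. The representatives $\varphi_n-j_\lambda(v_n)$ have
  the required property.
\end{proof}

\begin{theorem}\label{thm:triangulated}
  The twisted category $\T_1$ is triangulated.
\end{theorem}

\begin{proof}
  The triangles $X\xrightarrow{\id}X\to0\to\Sigma X$ are standard, and every
  morphism of $\T_1$ begins an exact triangle by
  Lemma~\ref{lem:representatives}\eqref{it:rep} and~\eqref{it:std}. Standard
  triangles are closed under rotation in both directions. This proves (TR1) and
  (TR2).

  It suffices to verify (MC) for the images of two standard triangles. Let
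  $x=(f,a)$ and $x'=(f',a')$ be their first morphisms, and let
  $\varphi_2x=x'\varphi_1$ in $\T_1$. By
  Lemma~\ref{lem:representatives}\eqref{it:square}, we may choose
  representatives $(g_1,c_1)$ and $(g_2,c_2)$ for which the square commutes in
  $\hT$. By (TR3) in $\T$, the pair $(Fg_1,Fg_2)$ extends to a morphism of
  candidate triangles in $\V$. Let $b_1,b_2$ be the lifts provided by
  Lemma~\ref{lem:linear}\eqref{it:morphisms}, and write $b_n-c_n=pv_n$. From
  $b_2a=a'b_1$ and $c_2a=a'c_1$ we get $v_2Ff=Ff'v_1$. Consequently
  \[
    (g_n',b_n)\coloneqq(g_n,c_n)+j_1(v_n),\qquad n=1,2,
  \]
  are again representatives of $\varphi_1,\varphi_2$ for which the square
  commutes in $\hT$. Moreover, $Fg_n'=Fg_n$.

  By (MC) in $\T$, there is a morphism of triangles $(g_1',g_2',g_3')$ with exact
  mapping cone. By the choice of $b_1$ and $b_2$, the map $Fg_3'$ has a lift $c$
  such that $(b_1,b_2,c)$ is a morphism with regular mapping cone. Together
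  these form a morphism of candidate triangles in $\hT$ with standard mapping
  cone. Its image in $\T_1$ is the morphism required by (MC).
\end{proof}

\subsection{Comparison of orders}

\begin{proposition}\label{prop:comparison}
  For every object of $\hT$, its $p$-order in $\T_1$ equals its $z$-order in
  $\T_0\simeq\T$.
\end{proposition}

\begin{proof}
  Both orders are taken with respect to the central element induced by $\hat z$.
  For each $K$, choose a standard triangle
  \[
    K\xrightarrow{\hat z_K}K\xrightarrow{i}K/\hat z\longrightarrow\Sigma K,
  \]
  and use its images to define extensions in $\T_0$ and in $\T_1$. For a
  morphism $x\colon K\to Y$ of $\hT$, let $C_\lambda(x)$ be the class of cones
  of extensions of its image in $\T_\lambda$. We claim that $C_0(x)=C_1(x)$ when
  $x$ is regular. Every morphism of $\T_0$ or $\T_1$ has a regular
  representative, so the proposition follows from the claim by induction.

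  Consider an extension of $x$ in $\T_\lambda$. By
  Lemma~\ref{lem:linear}\eqref{it:composite} and
  Lemma~\ref{lem:representatives}\eqref{it:rep}, it has a representative $y$
  such that $y$ and $yi$ are regular. A standard triangle on $y$ provides an
  object $Z$ that is a cone of $y$ in both quotients. In particular,
  $Z\in C_{1-\lambda}(yi)$. The regular morphisms $yi$ and $x$ agree in
  $\T_\lambda$. By Lemma~\ref{lem:representatives}\eqref{it:square}, they
  therefore differ in $\hT$ by automorphisms of $K$ and of $Y$. Hence
  $C_{1-\lambda}(yi)=C_{1-\lambda}(x)$ by
  Remark~\ref{rmk:order}\eqref{it:invariance}. This shows that
  $C_\lambda(x)\subseteq C_{1-\lambda}(x)$ for both values of $\lambda$.
\end{proof}

\section{Truncated structures over a square-zero extension}\label{sec:truncated}

Fix an integer $k\geq1$. In this section we construct an $\Fp$-linear algebraic
triangulated category of $z$-order $k$, where $z$ is the central element of a
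twisting datum.

\subsection{The algebra and the bimodule}

Give the free algebra $\Fp\langle y_1,\dots,y_k\rangle$ a weight grading and a
DG structure by
\[
  \operatorname{wt}(y_n)=n,\qquad|y_n|=2n-1,\qquad dy_n=-\sum_{a+b=n}y_ay_b.
\]
Let $R$ be its quotient by the words of weight greater than $k+1$. We write
$R_m$, $R_{\leq m}$ and $R_{>m}$ for the subcomplexes spanned by the words of
the indicated weights.

\begin{lemma}\label{lem:homology}
  For $m\geq2$, the homology of $R_m$ vanishes in degrees less than $2k$.
\end{lemma}

\begin{proof}
  Suppose first that we allow generators $y_n$ for all $n\geq1$. A word of
  weight $m$ is then a composition of $m$, that is a subset of the $m-1$
  possible cut points, and $d$ inserts a cut with alternating signs. Up to sign
  and regrading this is the augmented cochain complex of a simplex, which is
  acyclic for $m\geq2$. For $m\leq k$ this complex is $R_m$. For $m=k+1$ it
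  contains $R_m$, with quotient spanned by $y_{k+1}$ in degree $2k+1$. So the
  homology of $R_{k+1}$ lies in degree $2k$. For $m>k+1$ we have $R_m=0$.
\end{proof}

\begin{definition}
  Let $E$ be the DG algebra of upper triangular matrices over $R$, with rows and
  columns indexed by the \emph{vertices} $0,\dots,k$, whose entries lie in
  \[
    E_{li}=R_{\leq i-l}\quad(l\leq i<k),\qquad E_{lk}=R\quad(l<k),\qquad
    E_{kk}=\Fp.
  \]
  Its diagonal idempotents are $\varepsilon_0,\dots,\varepsilon_k$.
\end{definition}

We have $E=A\ltimes M$, where $M=\bigoplus_{l<k}E_{lk}$ and $A$ is the
subalgebra formed by the other entries. Right multiplication by $R$ on the
entries of $M$ commutes with the action of $A$.

Let $\T$ be the homotopy category of finite semi-free DG $E$-modules. Such a
module $X$ comes with a finite ordered set of homogeneous generators $x$. Each is
placed at a vertex $l$ and spans a summand $x\varepsilon_lE$ of the underlying
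graded module, and $dx$ involves only earlier generators. The component
$X\varepsilon_i$ is spanned by the elements $xr$ with $r\in E_{li}$; the vertex
$i$ will be clear from the context. The category $\T$ is triangulated and its
groups of morphisms are finite.

\subsection{The twisting datum}

For $X\in\T$, set
\[
  X^\flat\coloneqq X(1-\varepsilon_k)E,\qquad
  W_X\coloneqq X^\flat\varepsilon_k,\qquad U_X\coloneqq X/X^\flat.
\]
The DG submodule $X^\flat=X(1-\varepsilon_k)\oplus W_X$ is generated by the
generators at the vertices $l<k$. The complex
$W_X\cong X(1-\varepsilon_k)\otimes_AM$ is a DG $R$-module, and every $E$-linear
map $X\to Y$ restricts to an $R$-linear map $W_X\to W_Y$. The quotient $U_X$ is
a complex of vector spaces. It is also an object of $\T$, since
$\varepsilon_kE=\Fp$.

For $1\leq n\leq k$, define an operator $\delta_n$ on $X$ by
\[
  \delta_n(w)\coloneqq-(-1)^{|w|}wy_n,\qquad w\in W_X,
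\]
and by zero on $X(1-\varepsilon_k)$ and on the generators at the vertex $k$. For
$X=E$, this is an $A$-bimodule endomorphism of $M$, extended by zero on $A$. Let
$s$ be a central variable of degree $-2$, and put
\[
  \partial_X\coloneqq d+\sum_{n=1}^ks^n\delta_n\quad\text{on }X[s]/(s^{k+1}),
  \qquad D\coloneqq\partial_E.
\]
Considering separately $x\in X(1-\varepsilon_k)$ and $x\in X\varepsilon_k$, we
obtain the Leibniz rule
\begin{equation}\label{eq:Leibniz}
  \partial_X(xa)=\partial_X(x)\,a+(-1)^{|x|}x\,D(a),\qquad a\in E.
\end{equation}
With $y(s)=\sum_ns^ny_n$, we have
\[
  \partial_X^2(w)=-w\,\bigl(dy(s)+y(s)^2\bigr)=0\pmod{s^{k+1}},\qquad w\in W_X.
\]
So $\partial_X^2$ vanishes on $X^\flat$. In particular $D^2=0$, which is the
system~\eqref{eq:MC} for $n\leq k$. By~\eqref{eq:Leibniz}, the operator
$\partial_X^2$ is $E$-linear. It vanishes modulo $s$, so
\begin{equation}\label{eq:zeta}
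  \partial_X^2=-s\,\zeta_X
\end{equation}
for a unique $E[s]$-linear operator $\zeta_X$ of degree $0$ on $X[s]/(s^k)$.
This operator commutes with $\partial_X$. Its constant term is the chain map
\[
  z_X\coloneqq-(d\delta_1+\delta_1d).
\]
It vanishes on $X^\flat$. If $u$ is a generator at the vertex $k$ and $w$ is the
component of $du$ in $W_X$, then
\begin{equation}\label{eq:z}
  z_X(u)=(-1)^{|w|}wy_1.
\end{equation}

\begin{proposition}\label{prop:datum}
  The morphisms $z_X$ form the central element of a twisting datum on $\T$, with
  $I=\ZZ$ and $FX=H_*(U_X)$.
\end{proposition}

\begin{proof}
  Let $\pi_X\colon X\to U_X$ be the projection. We have $z_X=\kappa_X\pi_X$ for
  a unique $E$-linear chain map $\kappa_X\colon U_X\to X$, and
  $\pi_X\kappa_X=0$ by~\eqref{eq:z}.

  Let $f\colon X\to Y$ be a chain map. The map $h=\delta_1f-f\delta_1$ is
  $E$-linear by~\eqref{eq:Leibniz}. It vanishes on $X^\flat$, because $f$ is
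  $R$-linear on $W_X$, and it satisfies $dh+hd=fz_X-z_Yf$. It therefore descends
  to a homotopy between $f\kappa_X$ and $\kappa_YU_f$. So $\kappa$ is a natural
  transformation on $\T$.

  A graded map $v\colon FX\to FY$ is induced by a unique homotopy class
  $\tilde v\colon U_X\to U_Y$. Set $\iota(v)\coloneqq\kappa_Y\tilde v\pi_X$. The
  first identity of Definition~\ref{def:datum} follows from the naturality of
  $\kappa$ and $\pi$, and the second from $\pi\kappa=0$. The third holds because
  both $d$ and $\delta_1$ change sign under suspension. By construction,
  $\iota(\id_{FX})=z_X$.
\end{proof}

From now on, $K/z$ denotes the mapping cone $K\oplus\Sigma K$, with
$d(\Sigma x)=-\Sigma dx+z_K(x)$.

\subsection{The lower bound}

\begin{definition}
  Let $0\leq j\leq k$. A \emph{$j$-truncated structure} on $Y\in\T$ is an
  $\Fp[s]$-linear operator $\nabla$ of degree $-1$ on $Y[s]/(s^{j+1})$ that
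  reduces to $d$ modulo $s$, satisfies the Leibniz rule~\eqref{eq:Leibniz}, and
  has $\nabla^2=0$.
\end{definition}

The next proof uses the familiar way of absorbing a curvature term into a matrix
factorisation, compare~\cite{Eis80}. The induction follows the pattern of
Schwede's proof of the topological lower bound~\cite{Sch13b}.

\begin{proposition}\label{prop:lower}
  If $Y$ admits a $j$-truncated structure, then $\ord_z(Y)\geq j$. In
  particular, the $z$-order of $\T$ is at least $k$.
\end{proposition}

\begin{proof}
  We use induction on $j$, the case $j=0$ being trivial. Let $j\geq1$, let
  $\nabla$ be a $j$-truncated structure on $Y$, and let $f\colon K\to Y$ be a
  chain map. On $(K/z)[s]/(s^j)$, define
  \[
    \nabla'(x)=\partial_Kx+s\,\Sigma x,\qquad
    \nabla'(\Sigma x)=-\Sigma\partial_Kx+\zeta_Kx,\qquad x\in K.
  \]
  This operator squares to zero, by~\eqref{eq:zeta} and because $\zeta_K$
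  commutes with $\partial_K$. Hence it is a $(j-1)$-truncated structure on
  $K/z$.

  Modulo $s^{j+1}$, the map $\nabla f-f\partial_K$ is $E[s]$-linear and
  divisible by $s$. Write it as $sh$, with $h$ defined modulo $s^j$. Then
  \[
    s(\nabla h+h\partial_K)=\nabla^2f-f\partial_K^2=s\,f\zeta_K
    \pmod{s^{j+1}},
  \]
  so $\nabla h+h\partial_K=f\zeta_K$ modulo $s^j$. Define
  $g\colon(K/z)[s]/(s^j)\to Y[s]/(s^j)$ by $g(x)=f(x)$ and $g(\Sigma x)=h(x)$.
  The two equations satisfied by $h$ say that $\nabla g=g\nabla'$. The reduction
  of $g$ modulo $s$ is an extension of $f$, and the mapping cone of $g$ is a
  $(j-1)$-truncated structure on the cone of this extension. By induction, that
  cone has order at least $j-1$.

  The last assertion follows because the zero module has a $k$-truncated
  structure.
\end{proof}

\subsection{The upper bound}

We now construct a sequence of morphisms, each of which has a unique extension.
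For $0\leq i<k$, let $K_i$ be the module with a generator $e$ of degree $0$ at
the vertex $i$, a generator $x$ of degree $1$ at the vertex $k$, and $dx=e$.
By~\eqref{eq:z}, the module $K_i/z$ has two further generators $e'=-\Sigma e$
and $x'=\Sigma x$, and its differential is
\begin{equation}\label{eq:cone}
  de=de'=0,\qquad dx=e,\qquad dx'=e'+ey_1.
\end{equation}

\begin{definition}
  For $0\leq i<k$, the module $Y_i$ has generators $e_l,e_l'$ of degrees
  $2l,2l+1$ at each vertex $l\leq i$, and generators $u,u_i$ of degrees $1,2i+2$
  at the vertex $k$. Put $c_{-1}=0$ and
  \[
    c_l\coloneqq e_l'+\sum_{a=1}^{l+1}e_{l+1-a}\,y_a.
  \]
  This expression defines an element at the vertex $l+1$, and also one at the
  vertex $k$. The differential of $Y_i$ is
  \[
    de_l=c_{l-1},\qquad de_l'=-\sum_{a=1}^le_{l-a}'\,y_a,\qquad du=e_0,\qquad
    du_i=c_i.
  \]
\end{definition}

To see that $d^2=0$, note that
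\[
  dc_l=de_l'+\sum_{a=1}^{l}c_{l-a}y_a+\sum_{n=1}^{l+1}e_{l+1-n}\,dy_n=0.
\]
Indeed, the primed terms of the first sum cancel $de_l'$, and its unprimed terms
cancel the second sum. The formula for $dy_n$ gives $d^2e_l'=0$ in the same way.
By~\eqref{eq:cone}, we have $Y_0\cong K_0/z$.

\begin{lemma}\label{lem:forced}
  For $1\leq i<k$, there is a morphism $f_i\colon\Sigma^{2i-1}K_i\to Y_{i-1}$
  that has exactly one extension, and the cone of this extension is $Y_i$.
\end{lemma}

\begin{proof}
  Let $Y_i'$ be obtained from $Y_i$ by adjoining generators $u_{i-1}$ and $x$ at
  the vertex $k$, of degrees $2i$ and $2i+1$, with
  \[
    du_{i-1}=c_{i-1},\qquad dx=e_i-u_{i-1}.
  \]
  The quotient $Y_i'/Y_i$ is contractible, so $Y_i'\cong Y_i$ in $\T$. The
  module $Y_i'$ also contains $Y_{i-1}$. The quotient $Y_i'/Y_{i-1}$ has
  generators $e_i,e_i',x,u_i$, with
  \[
    de_i=de_i'=0,\qquad dx=e_i,\qquad du_i=e_i'+e_iy_1.
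  \]
  By~\eqref{eq:cone}, it is $\Sigma^{2i}(K_i/z)$. Hence $Y_i$ is a cone of a
  morphism $(\Sigma^{2i-1}K_i)/z\to Y_{i-1}$. Let $f_i$ be the restriction of
  this morphism to $\Sigma^{2i-1}K_i$.

  Two extensions of $f_i$ differ by a morphism that factors through
  $\Sigma^{2i}K_i$. So it suffices to show that $\T(\Sigma^{2i}K_i,Y)=0$ for
  $Y=Y_{i-1}$. The complex of maps from $K_i$ to $Y$ is the mapping cocone of
  the injection $Y\varepsilon_i\to Y\varepsilon_k$ given by $1\in E_{ik}$.
  Therefore
  \[
    \T(\Sigma^{2i}K_i,Y)\cong H_{2i+1}(Y\varepsilon_k/Y\varepsilon_i).
  \]
  Filter this quotient by the generators of $Y$. The subquotients are
  \[
    e_lR_{>i-l},\quad e_l'R_{>i-l}\quad(l<i),\qquad\Fp\,u,\qquad\Fp\,u_{i-1}.
  \]
  Since $i-l\geq1$, Lemma~\ref{lem:homology} shows that those of the first two
  kinds have homology only in degrees at least $2k$, and $2k>2i+1$. The last two
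  lie in degrees $1$ and $2i$. None of them has homology in degree $2i+1$.
\end{proof}

The obstruction to solving~\eqref{eq:MC} for $n=k+1$ is, up to sign, right
multiplication by $\sum_{a+b=k+1}y_ay_b$. The next lemma detects it by means of
the summand $y_ky_1$.

\begin{lemma}\label{lem:nonzero}
  For $Y=Y_{k-1}$, the morphism $z_Y$ is non-zero in $\T$.
\end{lemma}

\begin{proof}
  The space $Y\varepsilon_k$ has a basis consisting of $u$, $u_{k-1}$, and the
  products of the $e_l$ and $e_l'$ with the words in $R$. Let
  $\theta\colon Y\varepsilon_k\to\Fp$ be the coefficient of $e_0y_ky_1$. This
  monomial could only occur in the differential of $e_0y_{k+1}$ or of $e_ky_1$,
  and neither $y_{k+1}$ nor $e_k$ exists. Hence $\theta d=0$.

  Let $h$ be an $E$-linear endomorphism of $Y$ of degree $1$. The elements
  $h(e_l)$ and $h(e_l')$ lie in $Y\varepsilon_l$, so their $e_0$-coefficients
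  lie in $E_{0l}=R_{\leq l}$. It follows that the $e_0$-coefficient of
  \[
    h(du_{k-1})=h(e_{k-1}')+\sum_{a=1}^kh(e_{k-a})\,y_a
  \]
  lies in $R_{\leq k}$. As $y_ky_1$ has weight $k+1$, we conclude that
  $\theta\bigl((dh+hd)(u_{k-1})\bigr)=0$. On the other hand,~\eqref{eq:z} gives
  \[
    \theta\bigl(z_Y(u_{k-1})\bigr)=-\theta(c_{k-1}y_1)=-1.
  \]
  Thus $z_Y$ is not null-homotopic.
\end{proof}

\begin{proposition}\label{prop:upper}
  The $z$-order of $\T$ is exactly $k$.
\end{proposition}

\begin{proof}
  Lemma~\ref{lem:nonzero} and Remark~\ref{rmk:order}\eqref{it:one} give
  $\ord_z(Y_{k-1})=0$. By Lemma~\ref{lem:forced}, we have
  $\ord_z(Y_{i-1})\leq\ord_z(Y_i)+1$ for $1\leq i<k$. Hence $Y_0\cong K_0/z$ has
  order at most $k-1$, and $\T$ has order at most $k$ by
  Remark~\ref{rmk:order}\eqref{it:min}. The opposite inequality is
  Proposition~\ref{prop:lower}.
\end{proof}

\section{Realisation theorems for the $p$-order}\label{sec:main}

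In this section we apply the construction of Section~\ref{sec:twisting} to two
twisting data.

\subsection{Categories of prescribed order}

\begin{theorem}\label{thm:all-orders}
  For every prime $p$ and every $k\geq1$, there is a triangulated category of
  $p$-order exactly $k$ whose groups of morphisms are finite and annihilated by
  $p^2$.
\end{theorem}

\begin{proof}
  Let $\T_1$ be the twisted category of the datum in
  Proposition~\ref{prop:datum}. It is triangulated by
  Theorem~\ref{thm:triangulated}, and its $p$-order is $k$ by
  Propositions~\ref{prop:comparison} and~\ref{prop:upper}. The claims about
  morphisms are part of Remark~\ref{rmk:twisted}.
\end{proof}

\begin{remark}
  By Theorem~\ref{thm:Schwede}, these categories are never algebraic, and they
  are not topological when $k<p-1$. We do not decide whether they are
  topological when $k\geq p-1$.
\end{remark}

\begin{remark}
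  Integers prime to $p$ act invertibly on $\T_1$. So every positive integer also
  occurs as an $n$-order whenever some prime divides $n$ exactly once. Our
  method does not cover the remaining $n$, such as $n=9$.
\end{remark}

\subsection{A category in which $p$ annihilates no non-zero object}

The second datum comes from the connecting morphisms of Auslander--Reiten
triangles. It is well known that these give rise to central elements;
see~\cite{KY11} for the category used below.

\begin{theorem}\label{thm:exotic}
  For every prime $p$, there is a non-zero triangulated category $\T_1$ such
  that $p\cdot\id_{K/p}\neq0$ for all $K\neq0$. If $p$ is odd, every exact
  functor from a topological triangulated category to $\T_1$ is zero.
\end{theorem}

\begin{proof}
  Let $\T$ be the homotopy category of bounded complexes of finitely generated
  free modules over $\Gamma=\Fp[t]/(t^2)$. We use two standard facts,
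  see~\cite{KY11} and~\cite{Hap88}. First, $\T$ is a Krull--Schmidt category
  whose indecomposable objects are the pairwise non-isomorphic shifts of the
  complexes
  \[
    \Gamma\xrightarrow{t}\Gamma\xrightarrow{t}\cdots\xrightarrow{t}\Gamma
  \]
  with $m\geq1$ terms. Let $I$ be the set of these objects, permuted by
  $\Sigma$. Second, as $\Gamma$ is a symmetric algebra, the coefficient of $t$
  in the supertrace of a composite defines a perfect pairing
  $\T(X,Y)\times\T(Y,X)\to\Fp$.

  An endomorphism of $P\in I$ acts modulo $t$ by the same scalar on all terms,
  and it is invertible if and only if this scalar is non-zero. Let $\sigma_P$ be
  multiplication by $t$ on the first term of $P$ and zero on the others. It is
  not invertible, and it is non-zero in $\T$ because its supertrace is $\pm t$.
  Suppose that $f\colon X\to P$ is not a split epimorphism. For every
  $g\colon P\to X$, the composite $fg$ vanishes modulo $t$, so $\sigma_Pfg=0$.
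  The perfect pairing then gives $\sigma_Pf=0$. Dually, $g\sigma_P=0$ whenever
  $g\colon P\to X$ is not a split monomorphism.

  Write $\rad$ for the radical of $\T$, and define
  $(FX)_P\coloneqq\T(P,X)/\rad(P,X)$. Composition identifies the dual of this
  space with $\T(X,P)/\rad(X,P)$, so
  \[
    \V(FX,FY)=\bigoplus_{P\in I}\frac{\T(P,Y)}{\rad(P,Y)}\otimes
    \frac{\T(X,P)}{\rad(X,P)}.
  \]
  By the previous paragraph, $\iota(g\otimes f)\coloneqq g\sigma_Pf$ is well
  defined. It is natural in $X$ and $Y$, and it commutes with $\Sigma$. Its
  values lie in the radical, which $F$ annihilates. So $(F,\iota)$ is a twisting
  datum. Its central element satisfies $z_P=\sigma_P$, and hence $z_X\neq0$ for
  every $X\neq0$.

  By Proposition~\ref{prop:comparison} and Remark~\ref{rmk:order}\eqref{it:one},
  we have $p\cdot\id_X\neq0$ for every non-zero object $X$ of the twisted
  category $\T_1$. If $K\neq0$, then $p\cdot\id_K$ is nilpotent and so not
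  invertible. Thus $K/p\neq0$, which proves the first assertion.

  Finally, let $p$ be odd and let $G$ be an exact functor from a topological
  triangulated category to $\T_1$. By Theorem~\ref{thm:Schwede}, $p$ annihilates
  $X/p$ for every object $X$ of the source. Then $p$ annihilates
  $G(X/p)\cong(GX)/p$, and therefore $GX=0$.
\end{proof}

\end{document}
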